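# Hide and Seek in Networks when Distance Matters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hider designs a network on $n$ nodes and hides in it. A seeker inspects and removes $k$ nodes. If the hider escapes, his payoff depends on his distances to the remaining nodes. Bloch, Dutta and Dziubiński (2020) solved the game with one inspection and no role for distance, and left both extensions open. We treat the two together and find two explicit thresholds for $k$. Below the first, dense random networks are asymptotically optimal. Between the two, networks built from projective planes are asymptotically optimal. Above the second, for large $n$ and all $k$ up to a fixed fraction of $n$, we determine the exact value and every optimal network. These are core-periphery networks divided into equal cells, whose number is of order $\sqrt{kn}$.

## 1 Introduction

The head of a clandestine organisation wants his instructions to reach its members in few steps. Yet each direct contact he keeps is a person whose arrest gives him away. Resistance movements have long met this difficulty by dividing themselves into cells. Morselli, Giguère and Petit (2007) document the same conflict between efficiency and security in criminal and terrorist networks, and they use distances in the network to measure it.

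Bloch, Dutta and Dziubiński (2020), henceforth BDD, model the conflict as a zero-sum game. A hider designs a network and hides at a node. A seeker attacks a node, and captures the hider if he is at that node or next to it. Otherwise the hider's payoff depends on the size of his surviving component. Apart from isolated nodes, it is optimal to build either a cycle or a core with one leaf attached to almost every core node. In this model a member at distance $n/2$ is worth as much as a direct contact, and the seeker strikes only once. BDD close with two problems: to let benefits depend on distance, and to give the seeker several units. For the first, they conjecture that core-periphery networks with better connected cores become more attractive.

We study the game with both features. The decay of benefits with distance is arbitrary, provided it is strict over the first three steps. Two constants summarise its effect: the value $A$ of shortening a distance from two to one, and the value $B$ of shortening it from three to two.

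If $k<A$, the hider links to a fixed fraction of all nodes. Against two or more units, the neighbourhoods of his hiding places must overlap as they would in a random graph.

If $A<k<A+4B$, he keeps about $\sqrt n$ contacts. Almost every two hiding places must have exactly one contact in common, like two lines of a projective plane.

If $k>A+4B$, he divides the organisation into about $\sqrt{(k-A)n/B}$ equal cells. Each cell has one hiding place, which is linked only to the other members of that cell. Here we obtain the exact value and a necessary and sufficient condition for a network to be optimal, for large $n$ and all $k\le\varepsilon n$.

The last case gives a precise form to the conjecture of BDD: every core node must have a link into every other cell. However, the periphery is small and its nodes are not leaves. Below the threshold $A+4B$, dividing the network into cells is not optimal. With geometric decay $\delta$, linear payoffs, no penalty for capture and one seeking unit, the architecture changes at $\delta=1/2$ and at $\delta=(1+\sqrt5)/4$.

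## 2 Related literature

The closest work is BDD, whose rules of play we keep. Their later paper (Bloch, Dutta and Dziubiński, 2025) concerns a different game, in which the seeker explores a network she cannot see. Fisher (1991) related hide and seek on a fixed graph to fractional domination, and this link underlies our bounds. The neighbourhoods in a graph of diameter two form an intersecting family. It is known that any distribution on such a family puts load at least $1/\sqrt n$ on some point, and that projective planes nearly attain this (Naor and Wool, 1998). Our Lemma 1 measures the cost in distance of going below that load.

Our benefit function is the distance-based utility of Jackson and Wolinsky (1996) and Bloch and Jackson (2007). Lindelauf, Borm and Hamers (2009) weigh total distance against secrecy, with exposure probabilities that are specified by the model and not chosen by an opponent. Baccara and Bar-Isaac (2008) derive cells and hierarchies from incentives to cooperate. Hartnell and Gunther (2009) study designs that limit the damage from betrayals. Waniek et al. (2017) and Dey and Medya (2019) study hiding from centrality measures. Dziubiński and Goyal (2013) and Goyal and Vigier (2014) allow several attacks on a designed network, but have no hidden leader.

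We use two standard constructions, random graphs and the polarity graphs of Erdős, Rényi and Sós (1966). We also use the rounding method of Srinivasan (2001) and Ageev and Sviridenko (2004). The condition on overlaps in the dense case is the codegree condition for quasirandomness of Chung, Graham and Wilson (1989), applied to the hiding places.

## 3 The Model

The hider chooses a graph $G$ on a set $V$ of $n$ nodes, and both players observe it. Then, simultaneously, the hider chooses a node $h$ and the seeker chooses a set $K$ of at most $k$ nodes, where $1\le k<n$. Let $N[h]$ consist of $h$ and its neighbours. If $K$ meets $N[h]$, the hider is captured and receives $-\beta\le0$. Otherwise he receives $f(R(h,K))$, where his *reach* is
$$R(h,K)=\frac1n\sum_{j\in V\setminus K}b_{\operatorname{dist}_{G-K}(h,j)} .$$
The game is zero-sum. The weights satisfy
$$b_0=b_1>b_2>b_3\ge b_4\ge\dots\ge b_\infty=0 .$$
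The function $f$ is positive and twice continuously differentiable on $(0,b_1]$, with $f'>0$. Writing $g=f+\beta$, we assume $(\log g)''<0$. This holds whenever $f$ is concave, and in particular when it is linear. The weights, $f$ and $\beta$ stay fixed as $n$ and $k$ vary.

We add $\beta$ to all of the hider's payoffs. He then gets $0$ if captured and $g(R(h,K))$ otherwise. Let $W(G,\eta)$ be the payoff guaranteed by the network $G$ and the hiding distribution $\eta$, and let $W$ be its maximum. The value of the original game is $W-\beta$. A pair $(G,\eta)$ attaining $W$ is *optimal*, and so is its network.

Enlarging $K$ never helps the hider. It also makes no difference if the units are used one after another against a stationary hider, since the seeker learns only that she has not yet succeeded.

Two nodes are *far* if their distance in $G$ is at least three, possibly infinite. Two distinct nodes that are not far are *close*. A *packing* is a set of pairwise far nodes, that is, of nodes whose sets $N[h]$ are disjoint. Let $F(h)$ be the set of nodes far from $h$, and put
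$$s_h=|N[h]|,\qquad w_h=|F(h)|,\qquad r_h=b_2+\frac{(b_1-b_2)s_h-(b_2-b_3)w_h}{n}.$$
If $K$ misses $N[h]$, then
$$R(h,K)\le r_h-\frac{b_2|K|-(b_2-b_3)|K\cap F(h)|}{n}\le r_h. \tag{1}$$
The first inequality is an equality when $w_h=0$.

An *$m$-cell network* is a graph with a set $P$ of $m$ nodes, the *periphery*, such that:

- the *cells* $N[h]$, $h\in P$, partition $V$, and their sizes differ by at most one;
- every node of the *core* $V\setminus P$ has a neighbour in every cell other than its own.

The second condition says that every core node is close to every peripheral node. It holds, for example, if the core is complete and each cell has at least two nodes.

## 4 The Characterization Result

The solution is governed by the constants
$$g_0=g(b_2),\qquad A=\frac{g'(b_2)}{g_0}(b_1-b_2),\qquad B=\frac{g'(b_2)}{g_0}(b_2-b_3).$$
We write $a=k-A$. The formal statements are Theorems 1 and 2 below. Informally:

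- if $a<0$, the hider uses a dense network;
- if $0<a<4B$, he uses an approximate projective plane and loses a fraction of about $a/\sqrt n$ of $g_0$;
- if $a>4B$, he uses a cell network and loses a fraction of about $2\sqrt{aB/n}$.

To see where these quantities come from, note that $A$ uniformly random inspections cancel the hider's gain from direct contacts. This leaves the seeker $a$ units to aim. In a projective plane no node is far from the hider, and each unit captures him with probability about $1/\sqrt n$. With $m$ cells that probability is $1/m$, but the other $m-1$ hiding places are far. The loss is then about $a/m+Bm/n$, whose minimum is $2\sqrt{aB/n}$.

The difficulty is to exclude every other network, including hybrids of these two. We first prove an inequality between exposure and distance that holds in all graphs, and turn it into a bound on the hider's payoff. When $a>4B$, this bound forces an optimal network to contain a large packing. We then use the packing to build a seeking strategy that punishes any departure from the cell structure.

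For a distribution $\nu$ on $V$, define
$$\pi=\max_v\nu(N[v]),\qquad \zeta=\pi\sqrt n,\qquad \varphi=\pi\,\mathbb E_\nu(w_h+1).$$
Call $h$ *light* if $\nu_h\le\pi/2$ and *heavy* otherwise. Let $\ell$ be the total mass of the light nodes. The heavy nodes form a packing. Also,
$$\mathbb E_\nu s_h=\sum_v\nu(N[v])\le n\pi. \tag{2}$$

**Lemma 1.** *For every graph and every distribution $\nu$,*
$$\varphi\ge\min\{1,\ \tfrac{11}{8}-\zeta^2,\ 2-2\zeta^2\}\ge4\zeta(1-\zeta).$$
*If $\zeta\le1/2$, then $\varphi\ge1+\ell/14$.*

*Proof.* The second inequality is elementary. Put $z=\zeta^2$. For $h$ in the support of $\nu$, let $y_h=\nu_h/\pi\in(0,1]$, and let $d_h$ be the mass of the nodes close to $h$. Expectations are taken under $\nu$.

A node $j$ fails to be close to exactly $w_j+1$ nodes. Exchanging the order of summation therefore gives
$$\mathbb E\frac{1-d_h}{y_h}=\pi\sum_{h:\nu_h>0}(1-d_h)\le\varphi .$$
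Each node close to $h$ lies in $N[v]\setminus\{h\}$ for some $v\in N[h]$. Hence $d_h\le s_h\pi(1-y_h)$. By (2), $\mathbb E[d_h/(1-y_h)]\le z$, with the convention $0/0=0$. Thus for every $\lambda>0$,
$$\varphi+\lambda z\ge\mathbb E\,c(y_h,d_h),\qquad c(y,d)=\frac{1-d}{y}+\frac{\lambda d}{1-y}. \tag{3}$$
The function $c$ is affine in $d$. By Cauchy–Schwarz,
$$c(y,d)\ge\big(\sqrt{1-d}+\sqrt{\lambda d}\big)^2. \tag{4}$$

*Case 1: $\ell\le1/2$.* If $\ell=0$, then every $d_h$ is zero and $\varphi\ge1$. Otherwise take $\lambda=2\ell$. Consider the two classes of nodes, light and heavy. Let $t_h$ be the fraction, by mass, of the opposite class that is close to $h$. By symmetry of closeness, $t_h$ has the same conditional mean $t$ on both classes.

For light $h$, the function $c(y_h,\cdot)$ is nonincreasing and $d_h\le\ell+t_h(1-\ell)$. Moreover, $c(\cdot,\ell)$ is nonincreasing on $(0,1/2]$, because $\lambda\ell\le1-\ell$. Therefore
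$$c(y_h,d_h)\ge(1-t_h)\,2(1-\ell+\lambda\ell)+t_h\lambda .$$
For heavy $h$ we have $d_h=t_h\ell$, so
$$c(y_h,d_h)\ge(1-t_h)+t_h\big(\sqrt{1-\ell}+\sqrt{\lambda\ell}\big)^2 .$$
Averaging gives $\varphi+2\ell z\ge1+\ell\,[(1-t)C_0+tC_1]$, where
$$C_0=1-2\ell+4\ell^2,\qquad C_1=-2+5\ell-2\ell^2+2\sqrt2\,(1-\ell)^{3/2}.$$
We have $C_0\ge3/4$. The function $C_1$ is concave on $[0,1/2]$, with endpoint values $2\sqrt2-2$ and $1$, so $C_1\ge3/4$ too. Hence
$$\varphi\ge1+2\ell(\tfrac38-z),$$
which implies both assertions.

*Case 2: $\ell>1/2$.* Let $p=\mathbb E d_h$. Draw $h$ and $j$ independently from $\nu$, and let $I$ indicate that they are close. As in the variance decomposition of Hoeffding (1948),
$$0\le\mathbb E(I-d_h-d_j+p)^2=p+p^2-2\,\mathbb E d_h^2 .$$
It follows that $\mathbb E\sqrt{d_h(1-d_h)}\ge2\,\mathbb E[d_h(1-d_h)]\ge p(1-p)$. By (3) and (4),
$$\varphi+\lambda z\ge1-p+\lambda p+2\sqrt\lambda\,p(1-p).$$

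If $p\ge3/4$, then $\lambda=2$ gives $\varphi\ge2-2z$. If $1/4\le p\le3/4$, then $\lambda=1$ gives $\varphi\ge11/8-z$.

If $p\le1/4$, then $\lambda=1$ gives $\varphi+z\ge1+3p/2$. Since $1/y_h\ge2$ at light nodes, we also have $\varphi\ge(1-p)+(\ell-p)\ge3/2-2p$. Eliminating $p$ gives $\varphi\ge1+\frac47(\frac38-z)$.

Each of these three bounds implies both assertions. ∎

We now connect this inequality to the game. Put $\Delta_h=(As_h-Bw_h)/n$. The function $\log g$ is concave on a bounded interval and has negative second derivative at $b_2$. So there is a constant $\gamma>0$ such that
$$\log\frac{g(r_h)}{g_0}\le\Delta_h-\gamma\Delta_h^2. \tag{5}$$
Let $D(\nu\Vert\eta)=\sum_h\nu_h\log(\nu_h/\eta_h)\ge0$ denote relative entropy.

**Lemma 2.** *If $W(G,\eta)>0$, there is a distribution $\nu$ for which*
$$\log\frac{W(G,\eta)}{g_0}\le\frac Bn-\frac{a\zeta+B\varphi/\zeta}{\sqrt n}-D(\nu\Vert\eta). \tag{6}$$

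*Proof.* By drawing $k$ nodes independently from a distribution $\sigma$, the seeker holds the hider to at most
$$Z(\sigma)=\sum_h\eta_h\,g(r_h)\,e^{-k\sigma(N[h])}.$$
Choose $\sigma$ to minimise $Z$, and let $\nu_h$ be the $h$th summand divided by $Z$. Since $\partial Z/\partial\sigma_v=-kZ\nu(N[v])$, the support of $\sigma$ consists of nodes with $\nu(N[v])=\pi$. Thus $\mathbb E_\nu\sigma(N[h])=\pi$. Taking logarithms in the definition of $\nu$ and averaging gives
$$\log Z=\mathbb E_\nu\log g(r_h)-k\pi-D(\nu\Vert\eta).$$
By (2) and (5), $\mathbb E_\nu\log(g(r_h)/g_0)\le A\pi-(B/n)(\varphi/\pi-1)$. This gives (6). ∎

By Lemma 1,
$$a\zeta+\frac{B\varphi}{\zeta}\ge L(\zeta):=\begin{cases}a\zeta+B/\zeta,&0<\zeta\le1/2,\\ a\zeta+4B(1-\zeta),&1/2\le\zeta\le1,\\ a\zeta,&\zeta\ge1.\end{cases} \tag{7}$$
If $0<a<4B$, the unique minimiser of $L$ is $\zeta=1$. If $a>4B$, it is $\zeta=\sqrt{B/a}$. For all $n$ and all $k\ge A$ we obtain
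$$\log\frac W{g_0}\le\frac Bn-\frac{\min\{a,\,2\sqrt{aB}\}}{\sqrt n}. \tag{8}$$

We turn to the hider's constructions. Let
$$\psi(x)=(1-x)^k\,g\big(b_2+(b_1-b_2)x\big),\qquad x\in[0,1].$$
If $k<A$, then $\psi$ has a unique maximiser $x^*\in(0,1)$, because $\log\psi$ is strictly concave with derivative $A-k$ at zero.

**Lemma 3.** *Fix $k$ and let $n\to\infty$. If $k<A$, then $W\to\psi(x^*)$. If $A\le k\le A+4B$, then $W=g_0\big(1-(a+o(1))/\sqrt n\big)$.*

*Proof.* Making $k$ independent uniform inspections shows that
$$W(G,\eta)\le\mathbb E_\eta\psi(s_h/n). \tag{9}$$
Suppose $k<A$, and form each link independently with probability $x^*$. By Chernoff's inequality and a union bound, with probability tending to one the following hold. The graph has diameter two. All degrees are $(x^*+o(1))n$. Every set of $k$ nodes leaves $((1-x^*)^k+o(1))n$ nodes unobserved. Uniform hiding then guarantees $\psi(x^*)-o(1)$, which matches (9).

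Suppose $A\le k\le A+4B$. For each prime $q$, the polarity graph of the projective plane of order $q$ has $q^2+q+1$ nodes, diameter two, and all degrees equal to $q$ or $q+1$ (Erdős, Rényi and Sós, 1966). By the prime number theorem we may take $q=(1-o(1))\sqrt n$ with $q^2+q+1\le n$. Fix a node $v_0$ of this graph, and link each of the remaining nodes of $V$ to all of the original set $N[v_0]$.

Every original node has $w_h=0$, and each inspection observes at most $q+2$ original nodes. Uniform hiding on the original nodes therefore guarantees
$$\Big(1-\frac{k(q+2)}{q^2+q+1}\Big)\,g\Big(b_2+\frac{(b_1-b_2)q-b_2k}{n}\Big)=g_0\Big(1-\frac{a+o(1)}{\sqrt n}\Big).$$
This matches (8). ∎

For cell networks, let $k<m\le n/3$ and define
$$R_m(s)=b_2+\frac{(b_1-b_2)s-(b_2-b_3)(m-1)-b_2k}{n},\qquad W_m=\frac{m-k}{\sum_{i=1}^m1/g(R_m(n_i))}. \tag{10}$$
Here $n_1,\dots,n_m$ are integers that sum to $n$ and differ by at most one. Put
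$$\mu=\sqrt{an/B},\qquad \kappa=\sqrt{aB/n}=\frac{B\mu}{n}=\frac a\mu .$$

In Lemmas 4–6 we consider any sequence of games with
$$n\to\infty,\qquad k>A+4B,\qquad k/n\to0. \tag{11}$$
Assertions hold for all sufficiently late terms of the sequence, and error terms are uniform over nodes. Because $k$ is an integer, $\mu^2/n=a/B$ exceeds $4$ by at least a fixed amount. Also $\kappa\to0$, $\mu=o(n)$, $k/\mu=O(\kappa)$ and $k/n=O(\kappa^2)$.

**Lemma 4.** *Under (11), every maximiser of $W_m$ satisfies $m\sim\mu$. If $m\sim\mu$, then on every $m$-cell network the hider guarantees $W_m$ by choosing $h\in P$ with probability proportional to $1/g(R_m(s_h))$. Consequently $W\ge\max_mW_m$, and*
$$\log(W/g_0)=-(2+o(1))\kappa. \tag{12}$$

*Proof.* The harmonic mean is at most the geometric mean, and $\log g$ lies below its tangent at $b_2$. Hence
$$\log(W_m/g_0)\le-a/m-B(m-1)/n .$$
For $m\sim\mu$, Taylor expansion gives equality up to $O(\kappa^2)$, and the right side is $-(2+o(1))\kappa$. This proves the first assertion.

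Let $m\sim\mu$, and suppose that a set $K$ of $k$ nodes meets $t$ cells. Each cell has at least two core nodes, so at most $k-t$ peripheral nodes lose all their neighbours. An uncaught hider at $h\in P$ is still within distance two of every surviving core node. He is within distance three of every surviving peripheral node that keeps a neighbour. His reach is therefore at least $R_m(s_h)-b_3(k-t)/n$.

For some constant $C$, his expected payoff is thus at least
$$\frac{(m-t)\,(1-C(k-t)/n)}{\sum_i1/g(R_m(n_i))}.$$
This is at least $W_m$, since $Cm\le n$. Finally, (12) follows from this lower bound and (8). ∎

It remains to show that no other network does equally well. Call a node $h$ *well placed* if $w_h\le9\mu/8$. The next lemma follows from the last assertion of Lemma 1 and is proved in the Appendix.

**Lemma 5.** *Under (11), let $G$ be optimal and let $P$ be a largest packing of well placed nodes. Put $m=|P|$, and $e_h=|F(h)\setminus P|$ for $h\in P$. Then $m\sim\mu$ and $\sum_{h\in P}e_h=o(\mu^2)$.*

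We specify the seeker's strategy by weights $x_v\in[0,1]$ with sum $k$. Lemma 7 in the Appendix turns these into a random set $K$ of exactly $k$ nodes, with $\Pr(v\in K)=x_v$, such that
$$\Pr(K\cap N[h]=\varnothing)\ \begin{cases}=(1-x(N[h]))^+,&h\in P,\\ \le e^{-x(N[h])},&h\notin P.\end{cases} \tag{13}$$

**Lemma 6.** *Under (11), every optimal network is an $m$-cell network with $W=W_m$. An optimal hiding strategy uses only peripheral nodes. The seeker has an optimal strategy that attacks core nodes in $k$ different cells, selecting the cell of $h$ with probability $1-W/g(R_m(s_h))\in(0,1)$.*

*Proof.* Take $P$, $m$ and $e_h$ from Lemma 5.

*Step 1: the weight needed in a cell.* Let
$$\rho(s)=1-W/g(R_m(s)),\qquad -B\mu/A\le s\le n.$$
This function is increasing and strictly concave, and $\rho''=O(n^{-2})$. Let $\rho_0+\alpha s$ be the line through its values at $s_0=\lfloor n/m\rfloor$ and $s_0+1$. At every other integer, $\rho$ lies strictly below this line. At real arguments it exceeds the line by at most $O(n^{-2})$. Summing over $n_1,\dots,n_m$ gives
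$$m\rho_0+\alpha n=m-(m-k)W/W_m\le k, \tag{14}$$
with equality only if $W=W_m$. By (12), $\rho(s_0)=A/m+(1+o(1))\kappa$. Together with the mean value theorem, this gives
$$\alpha=\frac{A+O(\kappa)}n,\qquad \rho_0=(1+o(1))\kappa. \tag{15}$$

*Step 2: budgets.* For $j\notin P$, let $u_j$ be the fraction of the nodes of $P$ that are close to $j$. Put
$$U=\sum_{j\notin P}(1-u_j)=\frac1m\sum_{h\in P}e_h=o(\mu).$$
Let $Q$ be the set of well placed nodes $j\notin P$ with $u_j\le0.52$. Then $|Q|\le U/0.48=o(\mu)$.

Give each $h\in P$ the budget
$$c_h=\rho_0-0.99\,Be_h/n+0.01\,\kappa|Q|/m .$$
Since $e_h=w_h-m+1\le(\frac18+o(1))\mu$, we have $c_h\ge7\kappa/8$. By Lemma 5, $c_h=(1+o(1))\kappa$ for all but $o(m)$ nodes of $P$.

Give each $j\notin P$ the budget
$$c_j=\kappa\cdot\begin{cases}(0.885-4u_j^2)^+,&j\text{ not well placed},\\ (1.01+u_j-4u_j^2)^+,&j\text{ well placed},\ j\notin Q,\\ \max\{\tfrac78,\ 1.01+u_j-4u_j^2\},&j\in Q.\end{cases}$$
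We have $w_j>9\mu/8$ in the first case, and $w_j\ge(1-u_j)m$ in all cases. Hence
$$c_j+4u_j^2\kappa+Bw_j/n\ge(2.01-o(1))\kappa. \tag{16}$$
We also have
$$c_j/\kappa\le0.98(1-u_j)+0.41\cdot\mathbf 1_{j\in Q}. \tag{17}$$
In the first case, (17) follows from $4u^2-0.98u+0.095>0$. In the second, it follows from $4u^2-1.98u-0.03>0$ for $u\ge0.52$. In the third, it follows from $\frac78-0.98\cdot0.48<0.41$ and $0.03+1.98u-4u^2<0.41$.

*Step 3: weights.* Choose a maximal matching of close pairs in $P\cup Q$. The unmatched nodes of $P\cup Q$ form a packing of well placed nodes, so there are at most $m$ of them. The matching therefore has at least $|Q|/2$ pairs. It has at most $|Q|$ pairs, because each pair meets $Q$.

Define $x$ as the sum of three contributions.

1. Each node outside $P$ puts weight $\alpha$ on itself. Each node of $P$ spreads weight $\alpha$ evenly over its neighbours. (A well placed node is not isolated.)
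2. Each unmatched node $h\in P$ spreads $c_h$ evenly over its neighbours. Each node $j\notin P$ that is not in the matching puts $c_j$ on itself.
3. Each matched pair $\{i,j\}$ selects a node of $N[i]\cap N[j]$. A selected node receives the largest budget among the members of the pairs that selected it.

Each matched pair saves at least $7\kappa/8$ relative to the sum of its two budgets. By (17), the total weight is at most
$$m\rho_0+\alpha n+\Big(0.98-0.99\frac m\mu\Big)\kappa U+\Big(0.01+0.41-\frac7{16}\Big)\kappa|Q|\ \le\ m\rho_0+\alpha n-0.005\,\kappa U. \tag{18}$$
By (14), this is at most $k$. Bring the total up to $k$ by spreading the *surplus* evenly over $V\setminus P$.

Each node is adjacent to at most one node of $P$, so $x_v=O(\kappa)<1$ for all $v$. Also $x(P)=O(\kappa|Q|)$. The seeker plays according to (13).

*Step 4: hiding outside $P$ pays less than $W$.* Let $j\notin P$. The set $N[j]$ contains at most one node of $P$, so it receives at least $\alpha(s_j-1)$ from the first contribution. It receives at least $c_j$ on account of $j$'s own budget.

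In addition, $N[j]$ contains a neighbour of each $h\in P$ that is close to $j$. If $h$ is unmatched, this adds at least $c_h/(s_h-1)$. At least $(u_j-o(1))m$ such nodes $h$ are unmatched and have $c_h=(1+o(1))\kappa$. Their neighbourhoods are disjoint and $m^2\ge4n$. By Cauchy–Schwarz, they add at least $(4u_j^2-o(1))\kappa$ in total.

By (16), we conclude that $x(N[j])=\alpha(s_j-1)+T_j$, where
$$T_j\ge0,\qquad T_j+Bw_j/n\ge(2.01-o(1))\kappa .$$
Now use (5), (13), (15) and the identity $As_j/n=\Delta_j+Bw_j/n$. The payoff at $j$ is at most $g(r_j)e^{-x(N[j])}$, and
$$\begin{aligned}\log\frac{g(r_j)e^{-x(N[j])}}{g_0}&\le\alpha+O(\kappa)|\Delta_j|-\gamma\Delta_j^2-(1-O(\kappa))\Big(T_j+\frac{Bw_j}n\Big)\\&\le-(2.01-o(1))\kappa .\end{aligned}$$
The last step holds because the first three terms sum to at most $O(\kappa^2)$. By (12), the payoff at $j$ is strictly less than $W$.

*Step 5: hiding in $P$ pays at most $W$.* Let $h\in P$ and $g_h=g(R_m(s_h-Be_h/A))$. The numbers $g_h$ are bounded away from zero. By (1), an uncaught hider at $h$ gets at most $g_h+O(|K\cap F(h)|/n)$. Since $x(F(h))=O(\kappa(e_h+|Q|))$, his expected payoff is at most
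$$(1-x(N[h]))^+g_h+O\big(\kappa(e_h+|Q|)/n\big). \tag{19}$$
Before the surplus is added, $x(N[h])\ge\alpha s_h+c_h$. By Step 1,
$$\alpha s_h+c_h\ge1-\frac W{g_h}+0.005\,\frac{Be_h}n+0.01\,\frac{\kappa|Q|}m. \tag{20}$$
Indeed, if $e_h=0$, we compare $\rho$ with the line at an integer. If $e_h\ge1$, the error $O(n^{-2})$ is absorbed by the term $(\alpha B/A-0.99B/n)e_h=(0.01+o(1))Be_h/n$.

As $\kappa\to0$ and $m=o(n)$, the last two terms of (20) cover the error in (19). The payoff at $h$ is thus at most $W$. It is strictly less if the surplus is positive.

*Step 6: equality.* Since $G$ is optimal, the seeker cannot hold the hider strictly below $W$ at every node. The surplus is therefore zero. By (14) and (18), $W=W_m$ and $U=0$.

It follows that every node outside $P$ is close to all of $P$. Hence $Q=\varnothing$, $x(P)=0$, and $x(N[h])=\rho_0+\alpha s_h$ for $h\in P$. Against any weights $x'$ that vanish on $P$, the payoff at $h\in P$ is at most $(1-x'(N[h]))^+g(R_m(s_h))$. This is less than $W$ whenever $x'(N[h])>\rho(s_h)$.

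Suppose that some node lies outside all the sets $N[h]$, $h\in P$. It carries weight $\alpha>0$. Move a small part of this weight to the neighbours of the nodes of $P$. The payoff falls below $W$ throughout $P$, and the strict bounds of Step 4 persist by continuity. This contradicts optimality.

Likewise, if $s_h\notin\{s_0,s_0+1\}$ for some $h\in P$, then $x(N[h])>\rho(s_h)$. Moving a little weight from this cell to all the others gives the same contradiction. Thus $G$ is an $m$-cell network.

The strategy given by $x$ is optimal for the seeker. It selects the cell of $h$ with probability $\rho(s_h)\in(0,1)$, and by Lemma 7 it attacks at most one node in each cell. By Step 4, an optimal hiding strategy avoids the core. ∎

We can now collect the results.

**Theorem 1.** *The value of the game is $W-\beta$, where $W$ is as follows.*

1. *If $k<A$, then $W\to\max_x(1-x)^kg(b_2+(b_1-b_2)x)$ as $n\to\infty$. Random networks of density $x^*$ attain this limit.*
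2. *If $A\le k\le A+4B$, then*
$$W=g_0\Big(1-\frac{k-A+o(1)}{\sqrt n}\Big).$$
*The networks of Lemma 3 built from projective planes attain this estimate.*
3. *There are $\varepsilon>0$ and $n_0$, depending only on the weights, $f$ and $\beta$, such that for $n\ge n_0$ and $A+4B<k\le\varepsilon n$,*
$$W=\max_{k<m\le n/3}\ \frac{m-k}{\sum_{i=1}^m1/g(R_m(n_i))}.$$
*If moreover $k=o(n)$, every maximiser satisfies $m\sim\sqrt{(k-A)n/B}$, and $W=g_0\big(1-(2+o(1))\sqrt{(k-A)B/n}\big)$.*

*Proof.* Parts 1 and 2 are Lemma 3. Lemmas 4 and 6 prove part 3 along every sequence satisfying (11). If no $\varepsilon$ and $n_0$ existed, we could choose for each $i$ a counterexample with $n\ge i$ and $k\le n/i$. These counterexamples would form such a sequence. ∎

The next theorem shows that the features of the three constructions are forced.

**Theorem 2.** *Let $(G,\eta)$ be optimal, and draw $h$ and $j$ independently from $\eta$. Limits are in probability, as $n\to\infty$.*

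1. *If $k<A$, then $s_h/n\to x^*$. If also $k\ge2$, then $|N[h]\cap N[j]|/n\to(x^*)^2$.*
2. *If $A<k<A+4B$, then $s_h/\sqrt n\to1$ and $w_h/\sqrt n\to0$. With probability tending to one, $h$ and $j$ have exactly one common neighbour.*
3. *The constants $\varepsilon$ and $n_0$ can be chosen so that the following holds for $n\ge n_0$ and $A+4B<k\le\varepsilon n$. A network is optimal if and only if it is an $m$-cell network for some $m$ that maximises $W_m$. On such a network the optimal hiding strategy is unique. It chooses each peripheral node $h$ with probability proportional to $1/g(R_m(s_h))$.*

*Proof.* *Part 1.* By (9) and Lemma 3, $\mathbb E_\eta\psi(s_h/n)\to\psi(x^*)$. Hence $s_h/n\to x^*$.

Let $S(K)$ be the probability that the hider escapes $K$. His payoff against $K$ is at most $g(b_2+(b_1-b_2)x^*)S(K)+o(1)$, uniformly in $K$. Optimality gives $S(K)\ge(1-x^*)^k-o(1)$ for every $K$.

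When $K$ consists of $k$ independent uniform draws, the mean of $S(K)$ tends to $(1-x^*)^k$. So $S(K)$ converges in probability to this number. Writing $X=1-|N[h]\cup N[j]|/n$, we get
$$\mathbb EX^k=\mathbb E\,S(K)^2\to(1-x^*)^{2k}.$$
On the other hand,
$$\mathbb EX=\frac1n\sum_v\big(1-\eta(N[v])\big)^2\ge(1-x^*)^2-o(1).$$
For $k\ge2$, strict convexity of the $k$th power forces $X\to(1-x^*)^2$. The claim follows by inclusion–exclusion.

*Part 2.* Take $\nu$ from Lemma 2. By Lemma 3,
$$a\zeta+B\varphi/\zeta+\sqrt n\,D(\nu\Vert\eta)\le a+o(1).$$
By (7), $\zeta\to1$. Hence $\varphi\to0$ and $D(\nu\Vert\eta)\to0$. By Pinsker's inequality, it suffices to prove the claims for $\nu$.

Since $\varphi\to0$, we have $\pi w_h\to0$. Next,
$$\pi s_h\ge1-\nu(F(h))\ge1-\pi w_h,\qquad \mathbb E_\nu(\pi s_h)\le\zeta^2\to1 .$$
Thus $\pi s_h\to1$. As $\pi\sqrt n\to1$, this proves the first two claims.

The set $N[h]\cap N[j]$ is nonempty with probability at least $1-\varphi$. Its expected size is $\sum_v\nu(N[v])^2\le\zeta^2$. It therefore has exactly one element with probability tending to one. If it has one element and $s_h>1$, then $h$ and $j$ are distinct, are not adjacent, and have exactly one common neighbour.

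*Part 3.* The characterization of networks follows from Lemmas 4 and 6, by the argument used for Theorem 1.

For uniqueness, recall that $\eta$ is supported on $P$. An attack on core nodes in $k$ different cells leaves the hider the sum of $\eta_hg(R_m(s_h))$ over the cells not attacked. Every attack used by the seeker in Lemma 6 is a best response, so it selects $k$ cells where these numbers are largest. Each cell is selected with probability strictly between $0$ and $1$. The numbers must therefore all be equal. ∎

Theorem 2 leaves some freedom in the core of a cell network. A complete core is optimal, and so is any core in which each node has a link into every other cell. No other core is optimal.

The thresholds take a simple form in the connections model of Jackson and Wolinsky (1996).

**Theorem 3.** *Let $b_r=\delta^r$ for $r\ge1$, where $0<\delta<1$. Let $f(x)=x$ and $\beta=0$. Fix $k$ and put*
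$$\delta_k=\frac{3-k+\sqrt{(k-3)^2+16}}8 .$$
*Parts 1, 2 and 3 of Theorems 1 and 2 apply, respectively, when $\delta<\frac1{k+1}$, when $\frac1{k+1}<\delta<\delta_k$, and when $\delta>\delta_k$. For $k=1$ the two thresholds are $1/2$ and $(1+\sqrt5)/4$.*

*Proof.* Here $A=1/\delta-1$ and $B=1-\delta$. So $k<A$ is equivalent to $\delta<1/(k+1)$, and $k>A+4B$ is equivalent to $4\delta^2+(k-3)\delta-1>0$. ∎

**Remark.** In general, both $A$ and $A+4B$ are proportional to $1/(f(b_2)+\beta)$. A harsher penalty therefore moves the hider towards cells, just as more inspections do.

When $k>A$, the cycles and maximal core-periphery networks of BDD lose a fixed fraction of $g_0$, with or without isolated nodes. In those networks $s_h+w_h\ge(n-3)/2$ at every node. By (5), uniform inspection then holds the hider to $g_0\exp\big(-(\frac12-o(1))\min\{a,B\}\big)$.

## 5 Conclusions

Once distance matters, the best network for hiding depends on the strength of the seeker through two thresholds. A weak seeker faces a dense network. A stronger one faces a network whose hiding places share contacts like the lines of a projective plane. Beyond the second threshold the hiding places share no contacts, and we have determined the value and all optimal networks exactly.

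Several questions remain. Our characterization concerns large $n$, and below the second threshold it is asymptotic. We have not treated seekers who can attack a large fraction of the nodes, or the case $b_2=b_3$, which includes payoffs that depend only on component size. Finally, sequential inspection leads to a different game if the hider may move between inspections.

## Appendix

### A Proofs

*Proof of Lemma 5.* Apply Lemma 2 to an optimal hiding strategy on $G$. By (12),
$$a\zeta+B\varphi/\zeta\le(2+o(1))\sqrt{aB}.$$
If $\zeta\ge1/2$, the left side is at least $L(1/2)=a/2+2B$. This is impossible, because $a/B$ exceeds $4$ by a fixed amount. So $\zeta<1/2$, and Lemma 1 gives $\varphi\ge1+\ell/14$.

Dividing the displayed inequality by $\sqrt{aB}$ gives
$$\pi\mu+\frac{\varphi}{\pi\mu}\le2+o(1).$$
Hence $\pi\mu\to1$, $\varphi\to1$ and $\ell\to0$.

Let $P_1$ be the packing of heavy nodes. Then $|P_1|\ge(1-\ell)/\pi=(1-o(1))\mu$. Moreover,
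$$(1+o(1))\mu=\frac\varphi\pi\ge\sum_{h\in P_1}\nu_h(w_h+1)\ge(1-\ell)|P_1|+\frac\pi2\sum_{h\in P_1}|F(h)\setminus P_1| .$$
It follows that $|P_1|\sim\mu$ and that the last sum is $o(\mu^2)$. So all but $o(\mu)$ nodes of $P_1$ are well placed. Let $P_0$ be the set of those that are. Then
$$|P_0|\sim\mu,\qquad\sum_{h\in P_0}|F(h)\setminus P_0|=o(\mu^2). \tag{21}$$

Let $t=|P\setminus P_0|$. Since $|P|\ge|P_0|$, we have $|P_0\setminus P|\le t$. Consider the close pairs in $(P\setminus P_0)\times P_0$. There are at most $t^2$ of them, because the second node must lie outside $P$. There are also at most $n$, because each such pair lies in some $N[v]$, and $N[v]$ contains at most one node of each packing. So there are at most $t\sqrt n$ close pairs.

The number of far pairs in $(P\setminus P_0)\times P_0$ is therefore at least
$$t(|P_0|-\sqrt n)\ge t(\tfrac12-o(1))\mu .$$
By (21), $t=o(\mu)$, and hence $m\sim\mu$.

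Finally, for $h\in P\cap P_0$ we have $e_h=w_h-m+1\le|F(h)\setminus P_0|$. For the other $t$ nodes of $P$ we have $e_h\le9\mu/8$. Thus $\sum_{h\in P}e_h=o(\mu^2)$. ∎

The last lemma is the dependent rounding of Srinivasan (2001), carried out one cell at a time.

**Lemma 7.** *Let $x\in[0,1]^V$ have integer sum $k$, and let $C_1,\dots,C_m$ be disjoint subsets of $V$. There is a random set $K$ of size $k$ such that:*

- *$\Pr(v\in K)=x_v$ for every $v$;*
- *$|K\cap C_i|$ always equals $\lfloor x(C_i)\rfloor$ or $\lceil x(C_i)\rceil$;*
- *$\Pr(K\cap S=\varnothing)\le e^{-x(S)}$ for every $S\subseteq V$.*

*Proof.* Take two coordinates that are not integers. Keeping their sum fixed, move them in one of the two possible directions until one becomes an integer. Choose the direction at random so that their expectations do not change. Repeat this inside each $C_i$ until it has at most one non-integer coordinate. Then continue with arbitrary pairs until all coordinates are integers. Let $K$ be the set of coordinates equal to one.

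The first two properties follow from the construction. Along each move, $\prod_{v\in S}(1-x_v)$ is a concave function, so its expectation does not increase. At the end it is the indicator of the event $K\cap S=\varnothing$. At the start it is at most $e^{-x(S)}$. ∎
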